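# A short proof of the universality of the number variance in radial two-dimensional Coulomb gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann, Byun and Ebke proved that the variance of the number of points in a centred disc has universal bulk and edge limits in complex and symplectic ensembles with a radial potential. We give a short, self-contained proof. In logarithmic coordinates, the laws of the $N$ moduli are exponential tilts of a single log-concave weight. One Taylor expansion, at the boundary of the disc, and dominated convergence then give both limits for both ensembles. No correlation kernels, Pfaffians, saddle points or uniform error estimates are needed.

## 1. Introduction

### 1.1 The theorem

For $\beta\in\{2,4\}$ and $Q_N(z)=g_N(|z|)$, consider $N$ random points in $\mathbb C$ with probability density proportional to $W_\beta(z_1,\dots,z_N)\prod_j e^{-NQ_N(z_j)}$, where

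$$
W_2=\prod_{i<j}|z_i-z_j|^2,\qquad
W_4=\prod_{i<j}|z_i-z_j|^2|z_i-\bar z_j|^2\prod_j|z_j-\bar z_j|^2 .
$$

Let $V_N(r)$ be the variance of $\#\{j:|z_j|<r\}$. Write $g=\lim g_N$, $Q(z)=g(|z|)$ and $\Delta Q(r)=\frac14\big(g''(r)+g'(r)/r\big)$. As in [1, Definition 1.1], the potential is *suitable* if

1. $g_N(r)\gg\log r$ as $r\to\infty$;
2. $g_N\in C^2(0,1]$;
3. $rg_N'(r)$ increases on $(0,\infty)$;
4. $rg'(r)\to0$ as $r\to0$, and $g'(1)=\beta$.

Fix $a\in(0,1]$, with $a=1$ for the edge. The theorem divides by $\sqrt{\Delta Q(a)}$, so it is understood, as in [1], that $\Delta Q(a)$ exists and is positive. Put

$$\sigma=\sigma_N=a\sqrt{2N\Delta Q(a)} .$$

At $x=0$, the function $g(ae^x)$ has first derivative $ag'(a)$ and second derivative $4a^2\Delta Q(a)=2\sigma^2/N$. So when $g_N=g$, Taylor's formula gives, with $\tau_N=ag'(a)$,

$$
\psi_N(y):=N\Big[g_N(ae^{y/\sigma})-g_N(a)-\tau_N\frac y\sigma\Big]\longrightarrow y^2
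\qquad\text{for each }y\in\mathbb R. \tag{1}
$$

For potentials that depend on $N$, the paper [1] does not say in what sense $g_N\to g$. Its proof drops the subscript $N$ and expands $g_N$ as if it were $g$. We need only the following part of that convention.

> **(T)** Formula (1) holds for some sequence $\tau_N\to ag'(a)$. If $a=1$, then $\tau_N=\beta+o(N^{-1/2})$.

As just shown, (T) is automatic when the potential does not depend on $N$. Section 3 verifies it for the $N$-dependent potentials to which [1] applies the theorem. It also shows that the theorem is false if $g_N\to g$ is read as mere pointwise convergence.

**Theorem** ([1, Theorem 1.2]). *Let $\beta\in\{2,4\}$ and let $Q_N$ be suitable. If $Q_N$ depends on $N$, let it converge in the sense of* (T).

*(i) (Bulk) For fixed $a\in(0,1)$,*

$$\lim_{N\to\infty}\frac{\beta\,V_N(a)}{\sqrt{N\Delta Q(a)}}=\frac{2a}{\sqrt\pi}.$$

*(ii) (Edge) For $S\in\mathbb R$,*

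$$\lim_{N\to\infty}\frac{\beta}{\sqrt{N\Delta Q(1)}}\,V_N\Big(1-\frac{S}{\sqrt{2N\Delta Q(1)}}\Big)=\frac2{\sqrt\pi}f(S),$$

*where*

$$
\begin{aligned}
f(S)&:=\sqrt{2\pi}\int_{-\infty}^S\frac{\operatorname{erfc}(t)\operatorname{erfc}(-t)}4\,dt\\
&=\frac{\operatorname{erfc}(-\sqrt2S)}2-\frac{e^{-S^2}}{\sqrt2}\operatorname{erf}(S)+\sqrt{\frac\pi2}\,S\,\frac{\operatorname{erfc}(S)\operatorname{erfc}(-S)}2 .
\end{aligned}\tag{2}
$$

### 1.2 Previous work

For the complex Ginibre ensemble, the bulk asymptotics go back at least to Rider [13]. The edge profile is due to Lacroix-A-Chez-Toine, Majumdar and Schehr [10]. Fenzl and Lambert [7] and Charlier [5] obtained finer results for particular potentials.

After [1], Akemann, Byun, Ebke and Schehr [2] extended the symplectic result to all cumulants. Marzo, Molag and Ortega-Cerdà [11] removed the radial symmetry for $\beta=2$ and real-analytic potentials, using deep asymptotics of Bergman kernels. Byun and Lee [4] treated the real Ginibre ensemble.

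The proof in [1] has an algebraic half and an analytic half. The algebraic half writes $V_N$ as a sum of $N$ Bernoulli variances, using correlation kernels and, for $\beta=4$, skew-orthogonal polynomials. A shorter way to this formula is known: the moduli of the points are distributed as a set of independent variables. This is due to Kostlan [9] for $\beta=2$ and Rider [12] for $\beta=4$. Dubach [6] gives a Pfaffian proof of the latter for general radial weights.

The simplest route to the full theorem that I know of combines this independence with the analytic half of [1]. That half has four steps:

- Apply Laplace's method to each of the $N$ radial integrals at its own saddle point $r_j$, uniformly in $j$.
- Find the index $j_*$ whose saddle point is $a$, and expand $r_j$ in $j-j_*$.
- Discard the indices with $|j-j_*|>M\sqrt N$. There are of order $N$ of them, so this needs a tail estimate that is summable in $j$.
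- Treat the remaining terms as a Riemann sum and remove the cutoff $M$.

### 1.3 What is new

The contribution is a proof without the first three steps and without the cutoff. We expand the potential only at $a$, and the index $j$ enters only through a factor $e^{2s_jy}$. Convexity turns the pointwise limit (1) into convergence of integrals. Monotonicity of the exponential bounds all $N$ terms at once, in the single inequality (4).

The same computation covers $\beta=2$ and $\beta=4$, and the bulk appears as the case $S=+\infty$ of the edge. Of conditions 1–3 we use only that the ensemble exists and that $g_N(e^x)$ is convex, with the value $+\infty$ allowed away from $a$. In particular, a fixed potential needs a second derivative only at the point $a$.

Lemma 1 below is the known independence theorem, for which we include a direct proof. The tools in Lemma 2 are standard for exponential families: (4) is a monotone likelihood ratio comparison. Rescaling and domination have also been used for radial Coulomb gases in other regimes, for example by Butez and García-Zelada [3].

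## 2. The proof

### 2.1 Independent moduli

**Lemma 1.** *The moduli $|z_1|,\dots,|z_N|$ are distributed as a uniformly random reordering of independent variables $R_1,\dots,R_N$, where $R_j$ has density proportional to $r^{\beta j-1}e^{-Ng_N(r)}$ on $(0,\infty)$.*

*Proof.* Write $z_j=r_je^{i\theta_j}$. It suffices to show that the average of $W_\beta$ over the angles is a constant multiple of

$$\sum_{\pi\in\mathfrak S_N}\prod_{j=1}^N r_j^{\beta\pi(j)-2}. \tag{3}$$

Indeed, multiplying (3) by $\prod_j r_je^{-Ng_N(r_j)}$ gives, up to a constant, the symmetrised density of $(R_1,\dots,R_N)$.

Let $D(x_1,\dots,x_n)=\prod_{i<j}(x_j-x_i)=\det(x_i^{k-1})$. For $\beta=2$ we have $W_2=|D(z_1,\dots,z_N)|^2$. Expanding the determinant gives (3), because distinct monomials are orthogonal under the angular average.

For $\beta=4$,

$$
W_4=D(z_1,\bar z_1,\dots,z_N,\bar z_N)\prod_j(z_j-\bar z_j)
=\sum\operatorname{sgn}(k_1,l_1,\dots,k_N,l_N)\prod_j(z_j-\bar z_j)\,z_j^{k_j}\bar z_j^{\,l_j},
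$$

where the sum is over the orderings $(k_1,l_1,\dots,k_N,l_N)$ of $0,1,\dots,2N-1$. The angular average of $(z-\bar z)z^k\bar z^{\,l}$ is $\pm r^{k+l+1}$ if $l=k\pm1$, and zero otherwise.

So a term survives only if each pair $\{k_j,l_j\}$ consists of consecutive integers. The pairs must then be $\{0,1\},\{2,3\},\dots,\{2N-2,2N-1\}$ in some order. Reordering the pairs is an even permutation. Reversing one pair changes both the sign of the permutation and the sign of the average. Hence all surviving terms are positive. The pair $\{2m-2,2m-1\}$ contributes the exponent $4m-2$, so the total is $2^N$ times (3). ∎

### 2.2 Tilting a log-concave weight

**Lemma 2.** *Let $\psi_N:\mathbb R\to(-\infty,\infty]$ be convex, with $\psi_N(0)=0$ and $\psi_N(y)\to y^2$ for each $y$. Let $b_N\to b\in\mathbb R$. Whenever the denominator is finite, put*

$$P_N(s)=\frac{\int_{-\infty}^{b_N}e^{2sy-\psi_N(y)}\,dy}{\int_{-\infty}^{\infty}e^{2sy-\psi_N(y)}\,dy}.$$

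*(a) If $t_N\to t\in\mathbb R$, then $P_N(t_N)\to\frac12\operatorname{erfc}(t-b)$.*

*(b) There is a constant $C$ such that, for all large $N$, $P_N(s)\big(1-P_N(s)\big)\le Ce^{-2|s|}$ wherever $P_N$ is defined.*

*Proof.* (a) Fix $K\ge1+2\sup_N|t_N|$. The slope $\psi_N(y)/y$ is nondecreasing on $\mathbb R\setminus\{0\}$ and tends to $y$. Comparing with its values at $\pm1$ and $\pm2K$, we get for large $N$

$$\psi_N(y)\ge-2|y|\quad\text{for all }y,\qquad\quad \psi_N(y)\ge K|y|\quad\text{for }|y|\ge2K .$$

Thus $e^{2t_Ny-\psi_N(y)}$ is bounded by a constant on $[-2K,2K]$ and by $e^{-|y|}$ elsewhere. By dominated convergence, it tends in $L^1(\mathbb R)$ to $e^{t^2}e^{-(y-t)^2}$. This gives (a).

(b) Let $s\ge0$. The factor $e^{2s(y-b_N)}$ is at most $1$ for $y\le b_N$ and at least $e^{2s}$ for $y\ge b_N+1$. Hence

$$P_N(s)\le e^{-2s}\,\frac{\int_{-\infty}^{b_N}e^{-\psi_N(y)}\,dy}{\int_{b_N+1}^{\infty}e^{-\psi_N(y)}\,dy}. \tag{4}$$

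The fraction does not depend on $s$. It has a finite limit, by the $L^1$ convergence above with $t_N=0$. For $s\le0$, the mirror-image argument gives $1-P_N(s)\le Ce^{-2|s|}$. ∎

### 2.3 Proof of the theorem

The functions $\psi_N$ in (1) vanish at $0$, and they are convex by condition 3. By Lemma 1, the variable $\sigma\log(R_j/a)$ has density proportional to

$$\exp\Big(\frac{\beta jy}{\sigma}-Ng_N(ae^{y/\sigma})\Big)\ \propto\ e^{2s_jy-\psi_N(y)},\qquad s_j:=\frac{\beta j-N\tau_N}{2\sigma}.$$

Let $b_N\to b\in\mathbb R$. The number of points in the disc of radius $ae^{b_N/\sigma}$ is therefore distributed as a sum of independent Bernoulli variables with means $P_N(s_j)$, and

$$V_N(ae^{b_N/\sigma})=\sum_{j=1}^NP_N(s_j)\big(1-P_N(s_j)\big).$$

The points $s_0,\dots,s_N$ form a grid of mesh $h=\beta/(2\sigma)\to0$. Suppose that $s_0\to-\infty$ and $s_N\to L\in(-\infty,\infty]$; we check this below.

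Let $v_N$ be the step function equal to the $j$th summand on $(s_{j-1},s_j]$ and to zero outside $(s_0,s_N]$. By Lemma 2(a),

$$v_N(t)\to\tfrac14\operatorname{erfc}(t-b)\operatorname{erfc}(b-t)\,\mathbf 1_{\{t<L\}}\qquad(t\ne L).$$

By Lemma 2(b), $v_N(t)\le Ce^{2-2|t|}$ for large $N$. Dominated convergence gives

$$\frac\beta{2\sigma}\,V_N(ae^{b_N/\sigma})=\int_{\mathbb R}v_N(t)\,dt\longrightarrow\frac{f(L-b)}{\sqrt{2\pi}} . \tag{5}$$

Since $\sigma=a\sqrt{2N\Delta Q(a)}$, this says that

$$\frac{\beta\,V_N(ae^{b_N/\sigma})}{\sqrt{N\Delta Q(a)}}\longrightarrow\frac{2a}{\sqrt\pi}\,f(L-b).$$

*Edge.* Here $a=1$ and $\tau_N=\beta+o(N^{-1/2})$, so $s_0\to-\infty$ and $L=0$. Taking $b_N=\sigma\log(1-S/\sigma)\to-S$ gives (ii).

*Bulk.* The function $g(e^x)$ is a limit of convex functions, so $rg'(r)$ is nondecreasing. Its derivative at $a$ is $4a\Delta Q(a)>0$, so condition 4 gives $0<ag'(a)<\beta$. Hence $s_0\to-\infty$ and $L=+\infty$. Taking $b_N=0$ gives (i), provided $f(+\infty)=1$.

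*The closed form.* Put $E=\operatorname{erf}S$, so that $\operatorname{erfc}(S)\operatorname{erfc}(-S)=1-E^2$. The three terms in the second line of (2) have derivatives

$$\sqrt{\tfrac2\pi}\,e^{-2S^2},\qquad \sqrt2\,SEe^{-S^2}-\sqrt{\tfrac2\pi}\,e^{-2S^2},\qquad \tfrac{\sqrt{2\pi}}4(1-E^2)-\sqrt2\,SEe^{-S^2}.$$

These add up to the derivative of the first line, and both lines vanish at $-\infty$. This proves (2). Letting $S\to+\infty$ in the second line gives $f(+\infty)=1$. ∎

**Remark.** For $k\ge2$, the $k$th cumulant of a Bernoulli variable with mean $p$ is a polynomial $c_k(p)$ that vanishes at $0$ and $1$. So $|c_k(p)|\le C_k\,p(1-p)$ on $[0,1]$. The same proof therefore shows that $\beta/(2\sigma)$ times the $k$th cumulant of the count tends to $\int_{-\infty}^{L-b}c_k(\frac12\operatorname{erfc}t)\,dt$. This recovers the cumulant limits of [2, 10].

## 3. On the hypotheses

The proof is complete. This section shows that our reading of the hypotheses covers the applications of the theorem in [1], and that the conventions of Section 1.1 cannot be dropped.

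### 3.1 Potentials that depend on $N$

Condition (T) holds in each of the following two situations.

**Convergence in $C^2$ near $a$**, with $g_N'(1)=\beta+o(N^{-1/2})$ if $a=1$. Take $\tau_N=ag_N'(a)$ and use Taylor's formula with Lagrange remainder.

**Perturbations of order $1/N$.** Suppose that $N(g_N-g)=\gamma_N+u+o(1)$ uniformly near $a$, where the $\gamma_N$ are constants and $u$ is continuous. Take $\tau_N=ag'(a)$. Replacing $g$ by $g_N$ changes $\psi_N(y)$ by $u(ae^{y/\sigma})-u(a)+o(1)$, which tends to zero.

The paper [1] applies the theorem to three families of suitable potentials, and all three satisfy (T).

- The Mittag-Leffler potentials $g_N=\frac{\beta}{2\lambda}r^{2\lambda}-\frac{2c}N\log r$ are perturbations of order $1/N$, with $u=-2c\log r$.
- For products of $m$ Ginibre matrices, $e^{-Ng_N(r)}=G\big((\beta N/2)^mr^2\big)$, where $G$ is the Meijer function $G^{m,0}_{0,m}$ with all parameters zero. The classical asymptotic formula $G(x)\sim C_m\,x^{(1-m)/(2m)}e^{-mx^{1/m}}$ as $x\to\infty$ [8] shows that this is a perturbation of order $1/N$ of $g=\frac{\beta m}2r^{2/m}$, with $u=(1-\frac1m)\log r$.
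- The truncated unitary potential at strong non-unitarity does not depend on $N$.

### 3.2 Counterexamples to weaker readings

The derivation of (5) applies to any $\sigma\to\infty$ and $\tau_N$ for which (1) holds, $s_0\to-\infty$ and $s_N\to L$. We use this in three examples, each of which satisfies conditions 1–4.

**Pointwise convergence is not enough in the bulk.** Fix $a\in(0,1)$, put $\varepsilon=N^{-1/4}$, and let

$$g_N(r)=\tfrac\beta2r^2+\varepsilon\sqrt{\varepsilon^2+\log^2(r/a)}\ \longrightarrow\ \tfrac\beta2r^2 .$$

The added term is smooth and convex in $x=\log(r/a)$. For $x=O(N^{-1/2})$ it equals $\varepsilon^2+\frac12x^2+o(1/N)$. So (1) holds with $\tau_N=\beta a^2$, but with $\sigma^2=N(\beta a^2+\frac12)$ in place of $N\beta a^2$. By (5), the limit in (i) is multiplied by $\sqrt{1+1/(2\beta a^2)}$.

**A rate is needed at the edge.** Let $g_N(r)=(1+N^{-1/2})\frac\beta2r^2$. Then (1) holds at $a=1$ with $\sigma^2=\beta N$ and $\tau_N=\beta(1+N^{-1/2})$. This gives $L=-\sqrt\beta/2$, so $f(S)$ in (ii) is replaced by $f(S-\sqrt\beta/2)$.

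**The second derivative in $\Delta Q(1)$ must be two-sided.** Let $g(r)=\frac\beta2r^2+\frac\beta2\max(\log r,0)^2$, and normalise with the left-hand value $\Delta Q(1^-)=\beta/2$. Then $\psi_N(y)$ tends to $y^2$ for $y\le0$ and to $\frac32y^2$ for $y>0$. The bounds in the proof of Lemma 2 still hold.

Take $S=0$. The limiting weight has decreased on $y>0$ only, so for $s<0$ we have $\lim P_N(s)>\frac12\operatorname{erfc}(s)>\frac12$. The limit of $\int v_N$ is therefore strictly smaller than $f(0)/\sqrt{2\pi}$, and (ii) fails.
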